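# Inference on winners survives invalid p-values

Claude

*Autonomous unpublished manuscript*

## Abstract

Conditional inference on winners can be reduced to one rule: reject the winning null when the smallest p-value is at most $\alpha$ times the second smallest. The known guarantee for this rule asks for independent, selectively dominant p-values. The p-values of $t$-tests on non-Gaussian data are not even valid in the far tail, where winners are found. We prove that the rule is asymptotically valid for them nonetheless. The result covers $m$ tests built from $n$ observations whenever $\log m=o(n)$, assumes only uniformly integrable second moments, and allows any dependence with non-negative correlations. Replacing $\alpha$ by $\alpha^2$ allows arbitrary dependence. By comparison, Šidák's correction can fail once $\log m$ exceeds $n^{1/3}$, even for independent and bounded data. The theorem holds at all levels below $1-\Phi(1)\approx0.159$, and both this cutoff and the range $\log m=o(n)$ are sharp. As a consequence, we obtain familywise error control with a threshold that tracks the largest null statistic, without resampling or covariance estimation.

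## 1 Introduction

Selective methods are usually derived in exact parametric models. It is natural to expect them to be more fragile than classical methods outside those models, since they divide one extreme tail probability by another. We show that for testing a winner the opposite is true. Both tail probabilities can be wrong by enormous factors while their ratio remains a valid selective p-value.

### 1.1 Motivation

Suppose we measure $m$ variables on each of $n$ subjects, run a one-sided $t$-test for each mean, and want to test the null with the smallest p-value $p_{(1)}$. Šidák's approach rejects when $p_{(1)}$ is below roughly $\alpha/m$. This requires the null distribution to be accurate at probabilities of order $1/m$. For skewed data, it is accurate only when $\log m=o(n^{1/3})$. The bootstrap extends the range to $\log m=o(n^{1/2})$ under stronger moment conditions (Fan, Hall and Yao, 2007).

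Sood (2024) observed that the conditional approach rejects when
$$p_{(1)}\le \alpha\, p_{(2)}.\tag{1}$$
He proved that (1) controls Type I error when the p-values are independent and *selectively dominant*, which essentially means that their null densities are non-decreasing. This covers exact tests in the standard parametric models. It does not cover a $t$-test applied to data of unknown distribution, or variables measured on the same subjects.

Yet (1) never refers to the absolute size of a p-value. The runner-up indicates how far the noise reaches, and the reference distribution only has to say how quickly the tail decays beyond that point. This rate of decay turns out to be far more universal than the tail itself.

### 1.2 Our contributions

**A distribution-free test for the winner** (Section 2)**:** We prove that (1), applied to ordinary $t$-test p-values, is asymptotically valid for $\log m=o(n)$ under a second moment condition and non-negative correlations. A variant is valid under arbitrary dependence. The nulls are composite, and the correlation matrix may be singular. We also show that $t$-test p-values are asymptotically selectively dominant for threshold selections of probability as small as $e^{-o(n)}$.

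**More discoveries** (Section 3)**:** We obtain familywise error control under the same conditions. With a bounded number of signals, our procedure rejects every hypothesis whose statistic exceeds the largest null statistic $M_0$ by a constant multiple of $1/M_0$.

**Sharpness** (Section 4)**:** The error bound is attained, the condition $\log m=o(n)$ cannot be relaxed, and the theorem fails at levels just above $1-\Phi(1)$. Within the range of the theorem, Šidák's test and hybrid inference can have Type I error tending to one.

Our results are asymptotic and concern tests. We do not construct confidence intervals for the winning mean.

### 1.3 Related work

The conditional approach goes back to Lee et al. (2016) and Fithian, Sun and Taylor (2014). In the Gaussian model, the validity of our statistic (2) follows directly from the polyhedral lemma of Lee et al. (2016), and the statistic is a relative of the test of Taylor, Loftus and Tibshirani (2016). Our contribution is its validity outside that model.

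Andrews, Kitagawa and McCloskey (2024) and Tibshirani et al. (2018) prove asymptotic validity of conditional methods in fixed dimension. Tian and Taylor (2017) allow growing dimension under exponential moments and a small-influence condition. Shi and Barber (2026) use gaps between the leading observations to adapt to multiplicity in Gaussian models. Threshold selection for exact p-values is studied by Zhao, Small and Su (2019) and Hung and Fithian (2020).

The literature on simultaneous $t$-tests approximates marginal tails (Fan, Hall and Yao, 2007; Liu and Shao, 2014) or the law of the maximum (Chernozhukov, Chetverikov and Kato, 2013; Su and Zhao, 2026). Su (2026) shows that, under $q$ moments, simultaneous intervals matching the Gaussian benchmark exist only when $\log m=o(n^{(q-2)/(2q-2)})$. This exponent vanishes as $q\downarrow2$. We avoid the obstruction because we never estimate a quantile of the maximum. Self-normalized moderate deviations (Shao, 1997) do justify a Bonferroni threshold inflated by a factor $1+\epsilon$ when $\log m=o(n)$. That threshold ignores dependence and gives up order $\sqrt{\log m}$ standard errors.

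Our proof uses the exchangeable pairs of Stein (1986), but it does not pass through a normal approximation.

## 2 Testing the winner with $t$-statistics

### 2.1 Setting

We observe i.i.d. vectors $X_1,\dots,X_n\in\mathbb R^m$ whose coordinates have means $\mu_j$ and positive, finite variances. Both $m$ and the distribution may depend on $n$. We test $H_{0,j}:\mu_j\le0$ and write $\mathcal N$ for the set of true nulls. Our only assumption on the marginals is the following.

**Assumption (M).** There is a function $\omega$, not depending on $n$, with $\omega(K)\downarrow0$ as $K\to\infty$, such that for all $j$ and $K$,
$$E\big[X_{1j}^2;\ X_{1j}^2>K^2EX_{1j}^2\big]\le\omega(K)\,EX_{1j}^2 .$$

This holds if the standardized coordinates have bounded moments of some order $2+\delta$. It also holds if all marginals are location-scale copies of a single law with finite variance.

Let $T_j$ be the usual $t$-statistic and $p_j=\bar F(T_j)$. Here $\bar F$ is either the normal survival function $\bar\Phi$ or that of Student's distribution with $n-1$ degrees of freedom. Write $T_{(1)}\ge\dots\ge T_{(m)}$ and $T_{(m+1)}=-\infty$, and let $W$ be the index of the winner, with ties broken arbitrarily.

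Let $r\in[-1,0]$ be a lower bound on all pairwise correlations. The choice $r=-1$ is always available. For $s\ge t$ define
$$q_r(s,t)=\bar F(s)\Big/\bar F\!\left(\frac{t-rs}{1-r}\right),\qquad p_{sel}=q_r(T_{(1)},T_{(2)}).\tag{2}$$
To cover degenerate samples, set $q_r(s,s)=1$, and $q_r(\infty,t)=0$ for $t<\infty$. For $r=0$ we get $p_{sel}=p_{(1)}/p_{(2)}$. For $r=-1$, the winner is compared with the midpoint between itself and the runner-up.

### 2.2 Selective error control

Throughout, $\alpha_0=\bar\Phi(1)\approx0.159$.

**Theorem 1** (Testing the winner). *Suppose that (M) holds, that $\log m=o(n)$, and that all correlations are at least $r$. Then for every $\alpha<\alpha_0$,*
$$\sum_{j\in\mathcal N}\Big(P(W=j,\ p_{sel}\le\alpha)-\alpha P(W=j)\Big)_+\longrightarrow0 .$$

The sequence of distributions is arbitrary, so the convergence is uniform over all distributions satisfying the assumptions. In particular, the probability of falsely rejecting $H_{0,W}$ is at most $\alpha+o(1)$. The same bound holds conditionally on $W\in\mathcal I$, for any set $\mathcal I$ whose probability of containing the winner stays away from zero.

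*Proof sketch.* Replace one observation by a fresh copy, and apply Stein's identity to a function that vanishes unless a given coordinate wins by a margin. Only the winner and the runner-up then matter, and the errors are small whenever the winning statistic is $o(\sqrt n)$. This handles winners whose sample second moment is not inflated.

With heavy tails, a winner may instead owe its position to a few outliers. But one observation can raise the square of a positive self-normalized sum by at most one. We use this to show that such winners almost never lead by enough to be rejected when $\alpha<\alpha_0$. Appendix A gives the full proof. ∎

Theorem 1 yields two rules that need only the two smallest p-values.

**Corollary 1** (Two ratio rules). *Suppose that (M) holds, $m\ge2$, $\log m=o(n)$ and $\alpha<\alpha_0$.*

1. *If the correlations are non-negative, rejecting $H_{0,W}$ when $p_{(1)}\le\alpha p_{(2)}$ has Type I error at most $\alpha+o(1)$.*
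2. *Under arbitrary dependence, the same is true of the rule $p_{(1)}\le\alpha^2p_{(2)}$. This rule may also be applied to two-sided p-values, declaring the observed sign of the winner. The probability of a Type I or sign error is then at most $\alpha+o(1)$.*

### 2.3 Selection by a threshold

The same argument applies to a single $t$-test that is reported only when $p\le\tau$, as in a screening study with a stringent cutoff.

**Corollary 2** (Asymptotic selective dominance). *Consider one variable with non-positive mean that satisfies (M). If $\tau=\tau_n$ is such that $P(p\le\tau)\ge e^{-o(n)}$, then for every $\alpha<\alpha_0$,*
$$P(p/\tau\le\alpha\mid p\le\tau)\le\alpha+o(1).$$

The adjusted p-value $p/\tau$ can therefore be used even when $P(p\le\tau)/\tau$ diverges.

## 3 More discoveries

Sood (2024) closes the test (1) to get a sequential procedure. That procedure remains valid in our setting, but it stops if two signals have similar statistics. We therefore also give a version that compares each statistic with one further down the ranking.

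**Corollary 3** (Familywise error control). *Suppose that $\log m=o(n)$ and $\alpha<\alpha_0$, and that the true nulls satisfy (M) and have correlations at least $r$. Each of the following procedures has familywise error rate at most $\alpha+o(1)$.*

1. *Reject $H_{0,(k)}$ if $q_r(T_{(j)},T_{(j+1)})\le\alpha$ for all $j\le k$.*
2. *For a fixed $k\le m$, reject every $H_{0,j}$ with $T_j>T_{(k+1)}$ and $q_r(T_j,T_{(k+1)})\le\alpha/(ek)$.*

Nothing is assumed about the non-null variables or their dependence on the nulls.

**Example 1** (Tracking the largest null statistic). Take $\bar F=\bar\Phi$, suppose that at most $k$ nulls are false, and let $M_0=\max_{j\in\mathcal N}T_j$. Then $T_{(k+1)}\le M_0$. The normal hazard rate at $x$ is at least $x$. So when $M_0>0$, the second procedure rejects every hypothesis with
$$T_j\ge M_0+\frac{(1-r)\log(ek/\alpha)}{M_0}.$$
Any threshold that avoids false rejections is at least $M_0$. Whenever $M_0$ diverges, the procedure thus comes within $o(1)$ of an oracle that sees the null statistics. It adapts to skewness, dependence and conservative nulls without estimating any of them.

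## 4 Sharpness

**Proposition 1** (Limits of Theorem 1).

1. *For each $r\in[-1,0]$, there is a distribution satisfying the assumptions of Theorem 1 for which the Type I error tends to $\alpha$.*
2. *There are $m=n^7$ independent null variables satisfying (M) for which $\liminf P(p_{sel}\le\alpha)\ge1/e$ for every $\alpha>\alpha_0$ and every $r$.*
3. *For every $\alpha\in(0,1)$ and $c>0$, there are $m\le e^{cn}$ independent mean-zero variables with a fixed two-point law for which $\liminf P(p_{(1)}\le\alpha p_{(2)})>\alpha$.*
4. *For the same two-point law and $m=\lceil\exp(n^\gamma)\rceil$ with $1/3<\gamma<1$, we have $m\,p_{(1)}\to0$ in probability.*

Part 4 is an instance of the failure described by Fan, Hall and Yao (2007). In that setting, Šidák's test has Type I error tending to one at every fixed level. The same holds for the hybrid test (Andrews, Kitagawa and McCloskey, 2024; Sood, 2024), which rejects whenever its Šidák component does. Theorem 1 shows that the purely conditional test keeps its level on the same data.

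## References

- Andrews, I., Kitagawa, T. and McCloskey, A. (2024). Inference on winners. *Quarterly Journal of Economics* 139.
- Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Annals of Statistics* 41.
- Fan, J., Hall, P. and Yao, Q. (2007). To how many simultaneous hypothesis tests can normal, Student's $t$ or bootstrap calibration be applied? *Journal of the American Statistical Association* 102.
- Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.
- Hung, K. and Fithian, W. (2020). Statistical methods for replicability assessment. *Annals of Applied Statistics* 14.
- Lee, J., Sun, D., Sun, Y. and Taylor, J. (2016). Exact post-selection inference, with application to the lasso. *Annals of Statistics* 44.
- Liu, W. and Shao, Q.-M. (2014). Phase transition and regularized bootstrap in large-scale $t$-tests with false discovery rate control. *Annals of Statistics* 42.
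- Shao, Q.-M. (1997). Self-normalized large deviations. *Annals of Probability* 25.
- Shi, K. and Barber, R. F. (2026). Adapting to effective multiplicity in the winner's curse problem. arXiv:2612.38403.
- Sood, A. (2024). Selective inference is easier with p-values. arXiv:2411.13764.
- Stein, C. (1986). *Approximate Computation of Expectations.* Institute of Mathematical Statistics.
- Su, Z.-Y. (2026). Optimal widths of simultaneous confidence intervals for high-dimensional means. arXiv:2612.47154.
- Su, Z.-Y. and Zhao, Y.-K. (2026). Sharp high-dimensional self-normalized central limit theorems. arXiv:2611.31060.
- Taylor, J., Loftus, J. and Tibshirani, R. J. (2016). Inference in adaptive regression via the Kac–Rice formula. *Annals of Statistics* 44.
- Tian, X. and Taylor, J. (2017). Asymptotics of selective inference. *Scandinavian Journal of Statistics* 44.
- Tibshirani, R. J., Rinaldo, A., Tibshirani, R. and Wasserman, L. (2018). Uniform asymptotic inference and the bootstrap after model selection. *Annals of Statistics* 46.
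- Zhao, Q., Small, D. and Su, W. (2019). Multiple testing when many p-values are uniformly conservative, with application to testing qualitative interaction in educational interventions. *Journal of the American Statistical Association* 114.

## A Proof of Theorem 1

### A.1 Self-normalized sums

Rescaling a coordinate does not change its $t$-statistic, so we assume $EX_{1j}^2=1$. All variances are then at most one, and all covariances are at least $r$. With $0/0=0$, put
$$V_j^2=\sum_kX_{kj}^2,\qquad U_j=\frac{\sum_kX_{kj}}{V_j},\qquad t_n(u)=u\sqrt{\frac{n-1}{n-u^2}} .$$
Then $T_j=t_n(U_j)$, and $t_n$ is increasing.

Let $\Lambda=-\log\bar\Phi$, let $h=\Lambda'$ be the normal hazard rate, and set $\lambda=1/(1-r)\in[1/2,1]$. Fix $B>0$ and a deterministic *floor* $x_0\ge-B$, which may depend on $n$. Define
$$M_i=x_0\vee\max_{j\ne i}U_j,\qquad z(u,v)=\Lambda(u)-\Lambda\big(\lambda v+(1-\lambda)u\big),\qquad Z_i=z(U_i,M_i).$$
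We have $Z_i>0$ exactly when $U_i>M_i$, which happens for at most one $i$.

**Proposition A.1.** *Under the assumptions of Theorem 1, for any sets $\mathcal I=\mathcal I_n\subseteq\mathcal N$ and any fixed $\gamma>\Lambda(1)$,*
$$\sum_{i\in\mathcal I}P(Z_i\ge\gamma)\le e^{-\gamma}\sum_{i\in\mathcal I}P(Z_i>0)+o(1).$$

Call an event *overwhelming* if its complement has probability $o((mn)^{-2})$. Since $\log m=o(n)$, Hoeffding's inequality shows that it is overwhelming for $O(m^2)$ averages of uniformly bounded functions all to lie within a fixed distance of their means.

**Lemma A.1.** *There is a sequence $\zeta_n\to0$ such that the event*
$$\mathcal G_0=\{V_j^2\ge n/2\text{ for all }j,\quad U_j\le\zeta_n\sqrt n\text{ for all }j\in\mathcal N\}$$
*is overwhelming. The same holds when $U_j$ and $V_j$ are computed from $n-1$ observations.*

*Proof.* The bound on $V_j^2$ follows from (M) by truncation. Now fix $K$ and a null $j$. Since $E[X_{1j};|X_{1j}|\le K]\le1/K$, it is overwhelming that, for all such $j$, the entries of size at most $K$ sum to at most $2n/K$ and at most $4n/K^2$ entries are larger. By Cauchy–Schwarz, the larger entries sum to at most $2\sqrt nV_j/K$. Hence $U_j\le5\sqrt n/K$. Let $K$ diverge slowly. ∎

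### A.2 Winners with an inflated second moment

**Lemma A.2.** *For fixed $\epsilon\in(0,1)$ and $\gamma>\Lambda(1)$,*
$$\sum_{i\in\mathcal N}P\big(Z_i\ge\gamma,\ V_i^2>(1+\epsilon)n\big)\to0 .$$

*Proof.* Constants in this proof depend only on $\gamma$. Fix $K$. It is overwhelming that $\sum_kX_{ki}^2I(|X_{ki}|\le K)\le(1+\epsilon/2)n$ for all $i$. If also $V_i^2>(1+\epsilon)n$, the entries of size above $K$ make up a fraction at least $\epsilon/4$ of $V_i^2$. By exchangeability of the observations, it suffices to prove
$$n\,E\sum_{i\in\mathcal N}\frac{X_{ni}^2}{V_i^2}\,I(|X_{ni}|>K,\ Z_i\ge\gamma)\le2\omega(K)+o(1)\tag{3}$$
and then let $K\to\infty$.

Mark statistics computed without $X_n$ by a circle. The sum in (3) is at most one, so we may restrict to the event that the circled statistics satisfy $\mathcal G_0$. Let $J$ maximize $U^\circ_j$ over all coordinates, and put $x=U_J^\circ$. As $J$ is independent of $X_n$, the term $i=J$ contributes at most $2\omega(K)$.

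Suppose instead that $Z_i\ge\gamma$ for a null $i\ne J$. We show that $X_{nJ}$ must be very large. With $w=X_{ni}/V_i$ and $v=X_{nJ}/V_J$,
$$U_i=w+\sqrt{1-w^2}\,U_i^\circ\le|w|+\sqrt{1-w^2}\,x_+,\qquad U_J=v+\sqrt{1-v^2}\,x.\tag{4}$$
Let $u=\Lambda^{-1}(\gamma)>1$. The event $Z_i\ge\gamma$ implies $\bar\Phi(U_i)\le\bar\Phi(U_J)\bar\Phi(u)$. For $a\ge0$ we have $\bar\Phi(a)\bar\Phi(u)\le\bar\Phi(\sqrt{a^2+u^2})$, because the quadrant with corner $(a,u)$ lies in a half-plane at that distance from the origin. Therefore $U_i>0$ and
$$U_i^2\ge(U_J)_+^2+u^2 .$$
On the other hand, (4) gives $U_i^2\le x_+^2+1-(|w|x_+-\sqrt{1-w^2})^2$. It follows that $x>0$ and
$$x^2-(U_J)_+^2\ \ge\ u^2-1+(|w|x-1)_+^2\ \ge\ c(1+w^2x^2).$$
Since $U_J\ge x-|v|-v^2x$, the left side is at most $2(|v|x+v^2x^2)$. Thus $|v|x$ is bounded away from zero, and
$$v^2\ge c\,(x^{-2}+w^2).\tag{5}$$

By (4), $U_J<U_i\le1+\zeta_n\sqrt n$. If $x>4(1+\zeta_n\sqrt n)$, then $x-1-v^2x\le x/4$ with $x>4$, so $v^2\ge1/2$. Otherwise (5) gives $|v|\ge c/(1+\zeta_n\sqrt n)$. In both cases,
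$$|X_{nJ}|>K_n:=\frac{c\sqrt n}{1+\zeta_n\sqrt n}\longrightarrow\infty .$$
Also by (5), $w^2\le Cv^2\le CX_{nJ}^2/n$. At most one $i$ has $Z_i\ge\gamma$, so the terms $i\neq J$ contribute at most $C\omega(K_n)=o(1)$ to (3). ∎

### A.3 A Stein inequality for the remaining winners

Let $H$ be a smooth non-decreasing function that vanishes on $(-\infty,b]$ for some $b>0$ and is eventually constant. Let $\chi$ equal one on $[0,1+\epsilon]$, equal zero on $[1+2\epsilon,\infty)$, and be linear in between. Put $\chi_i=\chi(V_i^2/n)$.

In this subsection, $c$ and $C$ depend only on $H$ and $B$. The $o(1)$ terms refer to $n\to\infty$ with $\epsilon$ fixed.

**Lemma A.3.** *For all sufficiently small $\epsilon>0$,*
$$\sum_{i\in\mathcal I}E\big[\chi_i\,(H-H')(Z_i)\big]\le C\epsilon^{1/6}+o(1).$$

*Proof.* **Step 1: the test function.** Define $f(u,v)=H(z(u,v))/h(u)$. This function is non-negative and non-increasing in $v$. The quantity $\lambda v+(1-\lambda)u$ is constant in the direction $(1,r)$, and $h'=h(h-u)$. Hence
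$$uf-f_u-rf_v=(H-H')(z(u,v)).\tag{6}$$
On $[-B-1,\infty)$ we have $h(u)\asymp1+|u|$, $0<h'<1$ and $|h''(u)|\le C(1+|u|)$. So for $u,v\ge-B-1$ and $\ell=1+|u|$,
$$f\le C/\ell,\qquad|\nabla f|\le C,\qquad|\nabla^2f|\le C\ell,\qquad f(u,v)>0\ \Rightarrow\ u-v\ge c/\ell.\tag{7}$$

**Step 2: the exchangeable pair.** Let $X$ denote the sample. Obtain $X'$ by replacing a uniformly chosen observation $\xi$ by an independent draw $\xi'$ from the population. The pair $(X,X')$ is exchangeable. Primed statistics are computed from $X'$, and $E_X$ and $P_X$ denote conditioning on $X$. Put
$$\psi_j=\xi_j'-\xi_j,\qquad N_j=|\xi_j|\vee|\xi_j'|,\qquad\ell_j=1+|U_j| .$$
We have
$$U_j'-U_j=\frac{\psi_j}{V_j'}+U_j\Big(\frac{V_j}{V_j'}-1\Big),\qquad V_j'^2-V_j^2=\psi_j(\xi_j+\xi_j').$$
Consequently, if $N_j\le tV_j$ with $t\le1/4$, then
$$\Big|U_j'-U_j-\frac{\psi_j}{V_j}\Big|\le Ct\ell_j\frac{|\psi_j|}{V_j}.\tag{8}$$
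On $\mathcal G_0$ we also have, for all $j$ and $t>0$,
$$E_XN_j^2\le\frac{3V_j^2}n,\qquad P_X(N_j>tV_j)\le\frac3{nt^2}.\tag{9}$$

**Step 3: good samples.** Choose $K\ge1$ with $\omega(K)\le\epsilon$, and write $\hat y=yI(|y|\le K/\sqrt\epsilon)$. Let $\mathcal G\subseteq\mathcal G_0$ be the overwhelming event on which, for all $i$ and $j$, the sample averages of the functions
$$y_i^2I(|y_i|\le K),\qquad I(y_i\ne\hat y_i),\qquad\hat y_i,\qquad E\big[(\hat\xi_i'-\hat y_i)_+(\hat\xi_j'-\hat y_j)\big]$$
of $y\in\mathbb R^m$ lie within $\epsilon/K^2$ of their means.

On $\mathcal G$, the first of these averages is at least $1-2\epsilon$, so $V_j^2\ge(1-2\epsilon)n$ for every $j$. If in addition $V_i^2\le(1+3\epsilon)n$, then
$$E_X[N_i^2;N_i>K]\le6\epsilon,\qquad|\bar X_i-\mu_i|\le C\epsilon,\tag{10}$$
where $\bar X_i$ is the sample mean of coordinate $i$. Hence, for such $i$ and every event $A$,
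$$E_X[\psi_i^2;A]\le C\big(\epsilon+K^2P_X(A)\big).\tag{11}$$
For such $i$ and every $j$, including $j=i$, we claim that
$$\big|E_X[(\psi_i)_+\psi_j]-\operatorname{Cov}(X_{1i},X_{1j})\big|\le C\sqrt\epsilon\,V_j/\sqrt n.\tag{12}$$

To see this, let $\hat\psi_j=\hat\xi_j'-\hat\xi_j$. The difference $\psi_j-\hat\psi_j$ vanishes outside an event of $P_X$-probability at most $3\epsilon/K^2$. Also $E_X(\psi_i-\hat\psi_i)^2\le C\epsilon$ by (10). By (9), (11) and Cauchy–Schwarz, replacing first $\psi_j$ and then $\psi_i$ by its hatted version changes $E_X[(\psi_i)_+\psi_j]$ by at most $C\sqrt\epsilon V_j/\sqrt n$. On $\mathcal G$, the result is within $\epsilon$ of $E[(\hat\psi_i)_+\hat\psi_j]$. The vector $\hat\psi$ is symmetric, so this expectation equals $\frac12E[\hat\psi_i\hat\psi_j]=\operatorname{Cov}(\hat\xi_i,\hat\xi_j)$. That is within $C\sqrt\epsilon$ of $\operatorname{Cov}(X_{1i},X_{1j})$, which proves (12).

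**Step 4: the identity and its main term.** Put $F_i=I(X\in\mathcal G)\chi_if(U_i,M_i)$. Exchangeability gives $E[(\psi_i)_-F_i]=E[(\psi_i)_+F_i']$. Since $E_X\psi_i=\mu_i-\bar X_i$,
$$\sqrt n\,E[(\bar X_i-\mu_i)F_i]=\sqrt n\,E[(\psi_i)_+(F_i'-F_i)].\tag{13}$$
The weight $(\psi_i)_+$ is non-negative, so we need only an upper bound on $F_i'$. This will let us ignore all competitors but one.

Define the disjoint events
$$D_i=\{X\in\mathcal G,\ U_i>M_i,\ V_i^2\le(1+3\epsilon)n\}.$$
Note that $F_i=0$ outside $D_i$. On $D_i$, let $R\ne i$ be a coordinate attaining $M_i$. If only the floor attains it, we treat the floor as a coordinate with $U_R=U_R'=x_0$, $\psi_R=N_R=0$ and $V_R=\sqrt n$. With derivatives evaluated at $(U_i,M_i)$, put
$$L_i=I(D_i)\,\chi_i\Big(f_u\frac{\psi_i}{V_i}+f_v\frac{\psi_R}{V_R}\Big).$$
Steps 5 and 6 will prove that
$$\sqrt n\sum_{i\in\mathcal I}E\big[|\psi_i|\,(F_i'-F_i-L_i)_+\big]\le C\epsilon^{1/6}+o(1).\tag{14}$$

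Assume (14) for now. On $D_i$ with $i\in\mathcal I$, we have $V_i/\sqrt n=1+O(\epsilon)$ and $-B\le U_i\le\zeta_n\sqrt n$. Thus $\bar X_i=U_iV_i/n=o(1)$, and (10) gives
$$\operatorname{Var}(X_{1i})=1-\mu_i^2=1+O(\epsilon)+o(1).$$
We now apply (12), using $f_v\le0$, the covariance bound $r\le0$, and $\sqrt n/V_R\le1+C\epsilon$. On $D_i$ this yields
$$\sqrt n\,E_X[(\psi_i)_+L_i]\le\chi_i(f_u+rf_v)+C\sqrt\epsilon+o(1).$$
Since $\mu_i\le0$ and $|U_i|f\le C$, on $D_i$ we also have
$$\sqrt n(\bar X_i-\mu_i)F_i\ge\chi_iU_if-C\epsilon .$$
Insert these two bounds and (14) into (13), sum over $i\in\mathcal I$, and apply (6). This proves the lemma, because $\chi_i(H-H')(Z_i)$ vanishes on $\mathcal G\setminus D_i$ and $P(\mathcal G)\to1$.

**Step 5: small moves.** Let $A_i\subseteq D_i$ be the event on which
$$N_i\le\sqrt{\epsilon n}/\ell_i\qquad\text{and}\qquad N_R\le\epsilon^{1/6}V_R/\ell_i .$$
On $D_i$ we have $-B\le U_R\le U_i$, so $\ell_R\le C\ell_i$. By (8), both $U_i$ and $U_R$ move by at most $C\epsilon^{1/6}/\ell_i$ on $A_i$.

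Since $M_i'\ge U_R'$, we have $F_i'\le\chi_i'f(U_i',U_R')$. Also $|\chi_i'-\chi_i|\le N_i^2/(\epsilon n)$. Taylor's theorem, (7) and (8) therefore give, on $A_i$,
$$F_i'-F_i-L_i\le C\epsilon^{1/6}\Big(\frac{|\psi_i|}{V_i}+\frac{|\psi_R|}{V_R}\Big)+\frac{CN_i^2}{\epsilon n}.$$
By (9), the first term contributes at most $C\epsilon^{1/6}$ to (14). By (10), $E_X[N_i^3;A_i]\le K^3+6\epsilon\sqrt{\epsilon n}$, so the second contributes at most $C\sqrt\epsilon+o(1)$.

Outside $A_i$ we use $(F_i'-F_i-L_i)_+\le F_i'+|L_i|$. On $D_i$, (9) gives $P_X(A_i^c)\le C\ell_i^2/(\epsilon n)=o(1)$ and $E_XL_i^2\le C/n$. By (11) and Cauchy–Schwarz, the terms $|L_i|$ contribute at most $C\sqrt\epsilon+o(1)$.

**Step 6: large moves.** It remains to bound the expectation of
$$Q=\sqrt n\sum_{i\in\mathcal I}|\psi_i|F_i'\,I(A_i^c).$$
At most one index $i\in\mathcal I$ has $F_i'>0$, and it is determined by $X'$. For this index, $X'\in\mathcal G$, $V_i'^2\le(1+2\epsilon)n$ and $\ell_i'=o(\sqrt n)$. By (7),
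$$F_i'\le C/\ell_i',\qquad U_i'-M_i'\ge c/\ell_i'.\tag{15}$$
By exchangeability, (8)–(10) hold with the roles of $X$ and $X'$ reversed. Put $\theta=\sqrt{\epsilon n}/(4\ell_i')$, which exceeds $K$ for large $n$.

We first discard two events. Since $EQ^2\le Cn$, the event $X\notin\mathcal G$ contributes $o(1)$. Conditionally on $X'$, the event $N_i>\theta$ contributes at most
$$\frac{C\sqrt n}{\ell_i'\,\theta}\,E_{X'}[N_i^2;N_i>K]\le C\sqrt\epsilon .$$

Now suppose that $X\in\mathcal G$ and $N_i\le\theta$. Then $V_i^2\le(1+3\epsilon)n$, and (8) gives $|U_i-U_i'|\le C\sqrt\epsilon/\ell_i'$. For small $\epsilon$, the numbers $\ell_i$ and $\ell_i'$ are thus within a factor of two of each other. With (15), this gives
$$N_i\le\sqrt{\epsilon n}/\ell_i,\qquad U_i-M_i'\ge c/\ell_i,\qquad Q\le C\sqrt\epsilon\,n/\ell_i^2.\tag{16}$$

*Case 1: $U_i>M_i$.* Then $D_i$ holds, so $i$ and $R$ are determined by $X$. The event $A_i$ can fail only through $N_R>\epsilon^{1/6}V_R/\ell_i$. By (9), this has $P_X$-probability at most $3\ell_i^2/(\epsilon^{1/3}n)$. By (16), the case contributes at most $C\epsilon^{1/6}$.

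*Case 2: $U_i\le M_i$.* By (16), $U_i>x_0$. So $M_i=U_J$ for a coordinate $J\ne i$, which we can take to be one of the two highest-ranked coordinates of $X$. It suffices to treat each of these two choices, and both are determined by $X$. We have
$$U_J'\le M_i'\le U_i-c/\ell_i,\qquad-B\le U_i\le U_J .$$

- If $U_J\le4\ell_i$, then $\ell_i\asymp\ell_J$, and $U_J$ falls by at least $c/\ell_J$. By (8), this requires $N_J>cV_J/\ell_J$, which has $P_X$-probability at most $C\ell_J^2/n$. Here $Q\le C\sqrt\epsilon\,n/\ell_J^2$.
- If $U_J>4\ell_i$, then $U_J>4$ and $U_J'<U_J/4$. This requires $N_J>V_J/4$, since otherwise $U_J'\ge(U_J-\frac12)\sqrt{16/17}$. That event has $P_X$-probability at most $C/n$. Here $Q\le C\sqrt\epsilon\,n$.

Each possibility contributes at most $C\sqrt\epsilon$. This proves (14). ∎

### A.4 Proof of Proposition A.1

Fix $b\in(0,\gamma/2)$, put $a=e^{-(\gamma-2b)}$, and let $H_*(t)=\min\{a(e^t-1)_+,\,1-a\}$. Away from its two kinks,
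$$H_*(t)-H_*'(t)=I(t>\gamma-2b)-aI(t>0).$$
Let $H$ be the convolution of $H_*$ with a smooth probability density supported on $[b,2b]$. Then $H$ is as required in Lemma A.3, and
$$(H-H')(t)\ge I(t\ge\gamma)-aI(t>0).$$
Lemmas A.2 and A.3 together give
$$\sum_{i\in\mathcal I}P(Z_i\ge\gamma)\le a\sum_{i\in\mathcal I}P(Z_i>0)+C\epsilon^{1/6}+o(1).$$
Let $n\to\infty$, then $\epsilon\to0$, then $b\to0$. ∎

### A.5 Returning to $t$-statistics

Let $h_n$ be the hazard rate of $\bar F$. For Student's distribution with $\nu=n-1$ degrees of freedom and density $g$,
$$\frac{(\nu-1)x}{\nu+x^2}\le h_n(x)\le h(x)\qquad(x\ge1).\tag{17}$$
The lower bound follows from $x\bar F(x)\le\int_x^\infty tg(t)\,dt=(\nu+x^2)g(x)/(\nu-1)$. The upper bound holds because the ratio of $g$ to the normal density increases on $[1,\infty)$. We also have $h(x)\le x+1/x$ for $x>0$, and $h_n\to h$ on compact sets. So for either choice of $\bar F$, $h_n/h\to1$ uniformly on $[-2B,2\zeta_n\sqrt n]$.

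**Lemma A.4.** *Let $\gamma<\log(1/\alpha)$. There is a constant $B$, depending only on $\alpha$ and $\gamma$, such that the following holds for large $n$. If $-\sqrt n\le v\le u\le\zeta_n\sqrt n$ and $q_r(t_n(u),t_n(v))\le\alpha$, then $z(u,v\vee(-B))\ge\gamma$.*

*Proof.* Suppose first that $v\ge-B$. We have
$$z(u,v)=\lambda(u-v)\int_0^1h\big(u-s\lambda(u-v)\big)\,ds .$$
The same formula with $h_n$, $t_n(u)$ and $t_n(v)$ gives $-\log q_r$. Uniformly on $[-B,\zeta_n\sqrt n]$, we have $t_n'\to1$ and $t_n(x)=x(1+o(1))$. So the argument $y$ of the hazard changes by $o(1+|y|)$. Since $h'$ is bounded and $h(y)\asymp1+|y|$, it follows that $-\log q_r=(1+o(1))z(u,v)$.

Suppose next that $v<-B$. Then $\bar F(t_n(u))\le\alpha$, so $\Lambda(u)\ge\log(1/\alpha)-o(1)$. For large $B$ this forces $u\ge-B$, and hence
$$z(u,-B)\ge\Lambda(u)-\Lambda\big((u-B)/2\big).$$
If $u\le B/2$, the subtracted term is at most $\Lambda(-B/4)$. If $u>B/2$, the difference is at least $\Lambda(u)-\Lambda(u/2)\ge3B^2/32$. Either bound suffices when $B$ is large. ∎

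*Proof of Theorem 1.* As $\alpha<\alpha_0$, we can choose $\gamma\in(\Lambda(1),\log(1/\alpha))$. Take $B$ from Lemma A.4 and set $x_0=-B$. On $\mathcal G_0$, if a null $i$ wins and $p_{sel}\le\alpha$, then $Z_i\ge\gamma$. Also, $Z_i>0$ implies $W=i$. Proposition A.1 therefore gives
$$\sum_{i\in\mathcal I}\big(P(W=i,\ p_{sel}\le\alpha)-\alpha P(W=i)\big)\le e^{-\gamma}-\alpha+o(1).$$
Take $\mathcal I$ to be the set of nulls whose summand is positive, and let $\gamma\uparrow\log(1/\alpha)$. ∎

## B Additional proofs

### B.1 Proof of Corollary 1

Part 1 is the case $r=0$ of Theorem 1.

For part 2, first take $\bar F=\bar\Phi$. Log-concavity gives $\bar\Phi((s+t)/2)^2\ge\bar\Phi(s)\bar\Phi(t)$. So for $r=-1$ we have $p_{sel}^2\le p_{(1)}/p_{(2)}$, and Theorem 1 applies. For Student p-values, use (17) and the uniform convergence of $\log\bar F$ to $\log\bar\Phi$ on $(-\infty,1]$. They show that the ratio of normal p-values is at most $1+o(1)$ times the ratio of Student p-values, which reduces the claim to the normal case.

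For two-sided p-values, apply the one-sided result to the $2m$ variables $\pm X_{1j}$. ∎

### B.2 Proof of Corollary 2

Write $\{p\le\tau\}=\{U\ge x\}$, and let $\pi$ be the probability of this event. Fix $\beta\in(0,1)$ and take $m=\lceil\beta/\pi\rceil$ independent copies of the variable, so that $\log m=o(n)$. Choose $\gamma$ and $B$ as in the proof of Theorem 1, with $r=0$ and floor $x_0=x\vee(-B)$.

Suppose that copy $i$ has $p\le\alpha\tau$ and all other copies have $p>\tau$. On $\mathcal G_0$, Lemma A.4 then gives $Z_i\ge\gamma$. Moreover, $(1-\pi)^{m-1}\ge1-\beta$ and $P(Z_i>0)\le\pi$. Proposition A.1 yields
$$(1-\beta)\,mP(p\le\alpha\tau)\le e^{-\gamma}m\pi+o(1).$$
Divide by $m\pi\ge\beta$. Then let $n\to\infty$, $\beta\to0$ and $\gamma\uparrow\log(1/\alpha)$. ∎

### B.3 Proof of Corollary 3

Note that $q_r(s,t)$ is non-decreasing in $t$.

If the first procedure rejects any true null, it rejects the highest-ranked one. The test of Theorem 1, applied to the true nulls alone, then also rejects. This has probability at most $\alpha+o(1)$.

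For the second procedure, keep each true null independently with probability $1/k$. Suppose that a true null $j$ is rejected. With conditional probability at least $k^{-1}(1-1/k)^{k-1}\ge1/(ek)$, we keep $j$ and no other null among the top $k$. In that case $j$ wins among the kept nulls, its runner-up is at most $T_{(k+1)}$, and the test of Theorem 1 on the kept nulls rejects at level $\alpha/(ek)$. By the uniformity in Theorem 1, that test rejects with probability at most $\alpha/(ek)+o(1)$. Multiplying by $ek$ gives the result. ∎

### B.4 Proof of Proposition 1

**Part 1.** Take two standard normal variables with correlation $r$. In the limit, $A=(T_2-rT_1)/(1-r)$ is independent of $T_1\sim N(0,1)$, and $W=1$ exactly when $T_1>A$. Thus $p_{sel}$ is asymptotically uniform.

**Part 2.** Let $X_{kj}=G_{kj}-1+n^2B_{kj}$, where the $G_{kj}\sim N(0,1)$ and $B_{kj}\sim\mathrm{Bernoulli}(n^{-8})$ are all independent. The means are negative for $n\ge2$, the variances are at least one and the fourth moments are bounded, so (M) holds.

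With probability tending to $1/e$, exactly one of the $n^8$ variables $B_{kj}$ is non-zero. On this event, the affected $t$-statistic tends to $1$ in probability and the maximum of the others tends to $-\infty$. Hence $p_{sel}\to\alpha_0<\alpha$.

**Part 3.** Let $X_{kj}=B_{kj}-\frac34$ with independent $B_{kj}\sim\mathrm{Bernoulli}(\frac34)$. A coordinate with success frequency $a=\frac34+d$ has
$$T^2=(n-1)\rho(a),\qquad\rho(a)=\frac{d^2}{a(1-a)}.$$
For fixed $d\in(0,\frac14)$, one more success raises $-\log p$ by $\kappa+o(1)$. Here $\kappa=\rho'/2$ for normal p-values and $\kappa=\rho'/(2+2\rho)$ for Student p-values. It lowers the true log tail probability by $\iota+o(1)$, where $\iota=\log\frac a{3(1-a)}$. Expanding in $d$,
$$\iota=\tfrac{16}3d+\tfrac{64}9d^2+O(d^3),\qquad\kappa=\tfrac{16}3d+\tfrac{64}3d^2+O(d^3).\tag{18}$$
Thus $\kappa>\iota$ for small $d$. For a large integer $g$, choose $d$ with $g(\iota+\kappa)/2=\log(1/\alpha)$, so that
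$$g\iota<\log(1/\alpha)<g\kappa .$$

Take $m=\lceil1/P(\mathrm{Bin}(n,\frac34)\ge an)\rceil$, which is at most $e^{cn}$ when $g$ and $n$ are large. For $l\in\mathbb Z$, the numbers of coordinates with exactly $\lceil an\rceil+l$ successes converge to independent Poisson variables with means $x_l-x_{l+1}$, where $x_l=e^{-\iota l}$. In the limit, the rule (1) rejects whenever the winner leads by at least $g$ successes. This event has limiting probability
$$\sum_l(x_l-x_{l+1})e^{-x_{l-g+1}}=e^{-g\iota}\sum_l(x_{l-1}-x_l)e^{-x_l}\ge e^{-g\iota}\int_0^\infty e^{-x}\,dx>\alpha .$$

**Part 4.** Let $a=\frac34+d$ be the largest frequency whose binomial probability is at least $n/m$. Some coordinate attains this frequency with probability tending to one. Stirling's formula gives $n\int_{3/4}^a\iota=\log m+O(\log n)$, so $d\asymp n^{(\gamma-1)/2}$. The corresponding p-value satisfies $-\log p=n\int_{3/4}^a\kappa+O(\log n)$. By (18),
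$$-\log(mp)\ge cnd^3-O(\log n),$$
which diverges because $\gamma>1/3$. ∎
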